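# Distributed Lattice Surgery with Linearly Many Link Gates and Vanishing Relative Qubit Overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logical gates between quantum processing units (QPUs) must tolerate links that are much noisier than local gates. For distance-$d$ surface codes, existing interfaces spend order $d^2$ link operations, order $d^2$ additional qubits, or both. We show that neither cost is necessary. We construct a distributed logical CNOT that uses three distance-$d$ patches, $O(d\log^2 d)$ further qubits, $O(d)$ link gates and $O(d)$ rounds. It corrects any $(d-1)/2$ local circuit faults together with any $md$ link faults, for any chosen constant $m$. Below a threshold, its failure probability is at most $(p/p_0)^{(d+1)/2}+(q/q_0)^{md}$, where $p$ and $q$ are the local and link error rates. The link count is optimal up to a constant factor, and the qubit count is asymptotically half that of heterogeneous-distance lattice surgery. The results are analytic and asymptotic, with large constants.

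## I. Introduction

A modular quantum computer has to carry logical operations across links that are slower and noisier than its local gates. For surface codes the usual tool is lattice surgery [1], which remains fault tolerant when the seam is noisy [2]. A seam between distance-$d$ patches is $d$ qubits long and lasts $d$ rounds, so it consumes $\Theta(d^2)$ link operations.

Dilley *et al.* [3] strengthen the seam with their 8-DAM architecture. The data patches keep distance $d$, and an ancilla patch of distance $2d+1$ straddles the boundary. Their simulations at $d=3,5$ show logical error rates that depend only weakly on link noise. A logical CNOT (lCNOT) then takes $12d^2+O(d)$ qubits, twice the number needed within one QPU, and $\Theta(d^2)$ link gates. They observe a tradeoff between qubits and link uses, and leave open how far link uses can be reduced at fixed fault distance.

Other approaches reduce one of the two costs. Following Ref. [4], Hillmann and Haug [5] reach full distance with $d^2$ Bell pairs. Hirai and Suzuki [6] reach $d^2/2$ when many operations are batched. Purifying the pairs along the seam handles noisier links with $O(d)$ extra qubits, but the link count stays quadratic [7]. Distillation can use far fewer pairs [8–11], but running it on surface codes takes additional full-size patches. We know of no published scheme that is subquadratic in both resources.

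Here we make both nearly linear. In the table, extra qubits are those beyond the three patches of a local lCNOT.

| Scheme | Extra qubits | Link operations |
|---|---|---|
| Direct or purified seam [2, 4, 5, 7] | $O(d)$ | $\Theta(d^2)$ |
| 8-DAM [3] | $\Theta(d^2)$ | $\Theta(d^2)$ |
| Distillation on encoded pairs [8–10] | $\Omega(d^2)$ | can be $o(d^2)$ |
| This work, full fault distance | $O(d\log d)$ | $O(d)$ |
| This work, full fault distance and a threshold | $O(d\log^2 d)$ | $O(d)$ |

Each QPU compresses its half of the seam before anything crosses the boundary. A tree of parity operations merges ever larger regions of the seam. Between merges, a shallow encoder lengthens the code that protects the result. Neither circuit is fault tolerant alone. When they are interleaved, a fault at scale $r$ reaches only $r$ of the $d$ representatives of a logical observable, and in each it corrupts an $O(1/r)$ fraction of the code. Its total effect is therefore bounded at every scale. This interleaving and its analysis are the new ingredients.

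The components have precedents. The weight-two merges and the row and column parities are those of the Bacon–Shor code [12]. Error reduction is due to Spielman [13] and was made quantum by Wills *et al.* [14]. Our version uses Alon–Edmonds–Luby shuffling [15]. Unencoding one code under the protection of another appears in Ref. [16], and logarithmic-size surface codes beneath an outer code appear in Ref. [17]. The threshold proof adapts the cluster counting of Ref. [18].

Section II fixes conventions. Section III gives the construction, its error bounds and its resource count. Section IV discusses limitations and open questions.

## II. Background

### A. Rotated surface-code patches

A patch is a rectangular array of data qubits. The $Z$ checks between two adjacent columns partition those columns, and the $X$ checks between two adjacent rows partition those rows. An $X$ check meets each column in zero or two qubits, and likewise for $Z$ checks and rows. Thus $Z$ on any column represents $Z_L$, and $X$ on any row represents $X_L$. A $1\times1$ patch is a bare qubit. Preparing a patch in $|0\rangle$ or $|+\rangle$ means preparing all its data qubits in that state.

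### B. Logical CNOTs

An lCNOT from $C$ to $T$ prepares an ancilla patch $A$ in $|+\rangle$ and measures $Z_CZ_A$, $X_AX_T$ and $Z_A$ in turn [1]. It is characterized by four relations:

$$Z_C\to Z_C,\qquad X_T\to X_T,\qquad Z_CZ_T\to Z_T,\qquad X_C\to X_CX_T. \tag{1}$$

Their signs form the Pauli frame. The gate fails if the decoder gets any sign wrong.

A *round* measures all $Z$ checks and then all $X$ checks. A *$Z$ merge* of two facing columns adds a *pair check* $ZZ$ on each pair of facing qubits to $w$ consecutive $Z$ half-rounds. In the $w-1$ intervening $X$ half-rounds, an $X$ check touching a facing column is measured only as a product with its partner, the check between the same two rows on the other side. A check with no partner is skipped. An $X$ merge of facing rows is defined dually.

### C. Distributed hardware and noise

Each QPU is a planar array with a bounded number of qubits per site and gates of bounded range. "Bounded" means independent of $d$. Link gates are CNOTs across fixed couplings on the boundary. Classical processing is perfect.

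A fault is a Pauli error or outcome flip at a gate, preparation, measurement or idle location. Any given $a$ local locations are all faulty with probability at most $p^a$. Any given $b$ link gates are all faulty with probability at most $q^b$. As usual for a single logical operation, $C$ and $T$ begin in the code space and end with one perfect round, after which a known Pauli operator returns them to the code space.

### D. Hook errors

Each check has its own syndrome qubit. An $X$ check visits its support column by column, and a $Z$ check visits its support row by row.

The $X$ part of a fault in an $X$-check circuit ends up on one data qubit or on a final segment of the ordered support. It therefore has odd weight in at most one column. The exception is an $XX$ pair check, where it may occupy two aligned columns. The dual statement holds for $Z$ checks.

### E. Flows and detectors

A *flow* is a Pauli operator followed through the circuit [19]. It commutes with each measurement it meets, and it may absorb prepared stabilizers and measured operators. Its value is the parity of the absorbed outcomes. A fault *flips* a flow if it anticommutes with it or changes an absorbed outcome. Flips are linear in both faults and flows. A *detector* is a flow that begins and ends as the identity.

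Unless it is destroyed or skipped, a check that has just been prepared or measured propagates within one round to a bounded product of measured operators. On entering a merge, it does so jointly with its partner. We call the resulting detectors *local*. In our circuits, each location affects boundedly many local detectors, and each local detector depends on boundedly many locations.

## III. Protocol and Results

The interface is built from small $\ell\times\ell$ patches.

**Theorem.** Fix an integer $m\ge1$. Let $d\ge3$ be odd, and let $\ell\le2\log_2d$ divide $d$. There is a nonadaptive distributed lCNOT between distance-$d$ patches with the following properties.

1. Every undetectable logical error contains at least $d$ local faults or more than $md$ link faults. A polynomial-time decoder corrects any $(d-1)/2$ local faults together with any $md$ link faults.
2. If $\ell\ge\log_2d$, then for $p<p_0$ and $q<q_0$ a minimum-weight decoder achieves
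$$P_{\rm fail}\le (p/p_0)^{(d+1)/2}+(q/q_0)^{md}. \tag{2}$$
3. The circuit uses $6d^2+O(d\ell\log d)$ qubits, $O(d)$ link gates, $\ell$ couplings and $O(d)$ rounds.

The constants $p_0,q_0>0$ and the implied constants depend only on $m$.

The choice $\ell=1$ is available for every odd $d$ and needs a single coupling. For part 2, any large $d$ can be rounded up by $O(\log d)$ to an admissible value, at a cost of $O(d\log d)$ qubits.

### A. Encoder architecture

We use two published facts.

- CSS codes exist with relative distance $\delta$ and rate approaching $1-2h(\delta)$, where $h$ is the binary entropy [20]. Since $1-2h(1/16)>1/4$, every large length divisible by four admits a rate-$1/4$ CSS code that corrects errors on less than $1/32$ of its qubits.
- For all $\Delta\ge3$ and $s\ge0$, there is a $\Delta$-regular bipartite graph with $2^s\Delta$ vertices per side and second singular value at most $2\sqrt{\Delta-1}$ [21].

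CSS encoders consist of CNOTs and ancillas in $|0\rangle$ or $|+\rangle$. Fix a sufficiently large power of two $\Delta\ge2^{19}$, and set $\alpha=2^{-11}$ and $\Lambda=4\Delta^2$. We state the next two lemmas for $X$ errors. They hold equally for $Z$ errors.

**Lemma 1.** For every power of two $n\ge\Delta^2/4$, there is a bounded-depth CSS encoder from $n$ to $16n$ qubits in which a single-qubit error spreads to at most $\Lambda$ outputs. Pull an output error of relative weight $\rho\le\alpha$ back to the input. The result is a correction computed efficiently from the syndrome, plus a residual of relative weight at most $\rho$. A zero syndrome gives a zero correction.

*Proof.* Take the graph above with $V=4n/\Delta$ vertices per side. Each input vertex encodes $\Delta/4$ qubits into $\Delta$ and sends one along each edge. Each output vertex encodes the $\Delta$ qubits it receives into $4\Delta$. An error spreads to at most $\Delta\cdot4\Delta$ outputs.

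Decode the output vertices first and then the input vertices. Let $S$ be the set of output vertices with at least $\Delta/8$ errors. Then $|S|\le32\rho V\le V/64$, and all other output vertices are decoded correctly. An input vertex can fail only if it has at least $\Delta/32$ edges to $S$. For the set $U$ of such vertices, the expander mixing lemma gives

$$\frac{\Delta|U|}{32}\le\frac{\Delta|S||U|}{V}+2\sqrt{\Delta|S||U|}\le\frac{\Delta|U|}{64}+2\sqrt{\Delta|S||U|}.$$

Hence $|U|\le2^{14}|S|/\Delta\le\rho V$. The residual is supported on the inputs of $U$. ∎

Set $n_0=4\Lambda/\alpha$ and $n_j=16^jn_0$. Let $E_0$ encode one qubit in a CSS code of length $n_0$ that corrects $\alpha n_0$ errors. For $j\ge1$, let $E_j$ be the encoder of Lemma 1 from $n_{j-1}$ to $n_j$ qubits. Let $M$ be least with $16^M\ge md$, and from now on write $n=n_M$. Then

$$n_0md\le n<16n_0md. \tag{3}$$

A $Z$ *track* is an operator propagated through $E_0,\dots,E_M$. The *logical track* starts as $Z$ on the input of $E_0$. A *syndrome track* starts as $Z$ on one $|0\rangle$ ancilla. Given errors $e_j\in\mathbb F_2^{n_j}$ inserted after each $E_j$, define their *load* as $\sum_j|e_j|/n_j$.

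**Lemma 2.** If the load is at most $\alpha$, the flip of the logical track can be computed in polynomial time from the flips of the syndrome tracks. The procedure returns zero when no syndrome track is flipped.

*Proof.* The tracks that start in $E_M$ give the syndrome of $e_M$. Apply Lemma 1, subtract the effect of the known correction from all remaining tracks, and add the residual to $e_{M-1}$. The load does not increase. Repeat down to $E_0$, where the error has weight at most $\alpha n_0$ and is correctable. ∎

### B. The distributed lCNOT and its schedule

Place $C$ in one QPU, and $A$ and $T$ in the other. Number the columns of $C$ and $A$ from the edges nearest the boundary. Align the columns of $T$ with those of $A$, and number the rows of both from their facing edges. Prepare $A$ in $|+\rangle$.

Put $N=d/\ell$, and let $L$ be least with $16^L\ge N$. Both QPUs perform steps 1–4, one on $C$ and the other on $A$. All gates in steps 2–4 act transversally on small patches, with a round after every layer.

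1. **Couple.** Divide the rows into $N$ intervals of length $\ell$, and rounds $1,\dots,d$ into $N$ windows of length $\ell$. For interval $I$ and window $J$, prepare a small patch $(I,J)$ in $|+\rangle$. During that window, $Z$-merge its column $\ell$ with that interval of column 1 of the large patch. Pad the array to size $16^L\times16^L$ with uncoupled patches, in $|0\rangle$ if $I>N$ and in $|+\rangle$ otherwise.

2. **Encode.** Apply $E_0$ to each patch $(I,J)$ in place, using ancilla patches stacked on the same sites. The result is a *level-0 block*.

3. **Fuse and re-encode.** For $j=1,\dots,L$, group the level-$(j-1)$ blocks into $16\times16$ tiles. Label the blocks of a tile $(\mu,\nu)$, with $\mu$ for position and $\nu$ for time.
   - For every $\nu$ and every $\mu>1$, apply a CNOT from $(\mu,\nu)$ to $(1,\nu)$ and measure $(\mu,\nu)$ in the $X$ basis.
   - For every $\nu>1$, apply a CNOT from $(1,1)$ to $(1,\nu)$ and measure $(1,\nu)$ in the $Z$ basis.
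   - Apply $E_j$ to the surviving block $(1,1)$.

   The resulting level-$j$ block covers $16^j$ intervals and $16^j$ windows.

4. **Extend and shrink.** Apply $E_{L+1},\dots,E_M$ to the one remaining block. Shrink each of its $n$ patches to a single qubit, reversing the usual growth procedure [22]. To do so, alternately measure the last column in the $X$ basis and the last row in the $Z$ basis, with a round after each.

5. **Cross the link.** Measure corresponding qubits of the two QPUs in the Bell basis. This takes one link CNOT per pair, or $n$ in total.

6. **Finish locally.** During rounds $d+1,\dots,2d$, $X$-merge $A$ with $T$. Then measure $A$ in the $Z$ basis.

No gate depends on an outcome, so step 6 does not wait for steps 2–5.

### C. Logical observables

We give each relation in Eq. (1) a family of $d$ representatives, called *sheets*. Write the sheet index as $t=(G-1)\ell+k$ with $1\le k\le\ell$. The $\ell$ sheets with the same $G$ form a *bundle*.

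- **$Z_C\to Z_C$.** Sheet $t$ is column $t$ of $C$.
- **$X_T\to X_T$.** Sheet $t$ is row $t$ of $T$.
- **$Z_CZ_T\to Z_T$.** Sheet $t$ follows column $t$ of $C$ until round $t$. It then absorbs the intervening $Z$ checks and pair checks, which moves it to column $k$ of the small patches $(I,G)$. In the same round, the analogous checks in the other QPU create it on column $d+1-t$ of $A$ and column $k$ of that QPU's patches $(I,G)$. It stays on $A$ until $A$ is measured, and it includes column $d+1-t$ of $T$ throughout.
- **$X_C\to X_CX_T$.** Sheet $t$ includes row $t$ of $C$ throughout. It also includes row $t$ of $A$ and row $k$ of every small patch $(G,J)$ in both QPUs, starting from their preparations. In round $d+t$ it absorbs the intervening $X$ checks and pair checks, which moves it from row $t$ of $A$ to row $d+1-t$ of $T$.

Each sheet commutes with the pair checks of the opposite type, because it contains both facing qubits or neither. Padding patches join a sheet through their prepared stabilizers.

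The last two families continue through the tree. Up to absorbed outcomes, fusion acts as

$$\prod_\mu Z_{(\mu,\nu)}\to Z_{(1,1)}\ \ \text{for each }\nu,\qquad \prod_\nu X_{(\mu,\nu)}\to X_{(1,1)}\ \ \text{for each }\mu. \tag{4}$$

Fusion is transversal, so Eq. (4) holds separately at every position in a block. A $Z$ sheet therefore follows the logical track, on column $k$, in every block that covers window $G$. An $X$ sheet does the same on row $k$, in every block that covers interval $G$.

During shrinking, a $Z$ sheet stays on column $k$ and absorbs the outcomes of removed rows. In the last round in which column $k$ exists, it moves to column 1 by absorbing the $Z$ checks in between. An $X$ sheet behaves dually. A sheet reaches step 5 as the same operator in both QPUs, and the Bell measurements absorb it.

The same construction works for any syndrome track. Start the track on its ancilla in every encoder of the relevant level that covers $G$, in both QPUs, and follow column or row $k$. The resulting flow is a detector. **Each of these sheets thus has its own complete syndrome for the encoder chain**, although only $n$ link gates are used in total.

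For a given relation, let $r_t$ be the value of sheet $t$, including the known effect of the final return to the code space. Let $f_t$ be its flip. All $d$ sheets represent the same logical relation, so its true sign is

$$\sigma=r_t+f_t\pmod 2\qquad\text{for every }t. \tag{5}$$

In particular, each $r_t+r_{t'}$ is a detector. *Decoding sheet $t$* means estimating $f_t$ from its syndrome by Lemma 2. For the first two relations the estimate is zero.

Call a local location *outer* if it belongs to $C$, $A$ or $T$, or to step 1, 2 or 6. Call the other local locations *inner*. A fault *affects* a sheet if it flips the sheet or any of its syndrome tracks.

**Lemma 3.** (a) An outer fault affects at most one sheet of each relation. (b) Sheets in one bundle differ, track by track, by products of local detectors.

*Proof.* (a) Consider $Z_CZ_T\to Z_T$. Except while it moves, a sheet consists of whole columns, and no column belongs to two sheets. By Sec. II D, a fault has odd $X$ weight in at most one column. The exceptions are $XX$ pair checks and gates of $E_0$, where the two columns involved cannot belong to different sheets.

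Sheet $t$ moves during the $Z$ half of round $t$. Its moving part is confined to columns $1,\dots,t$ of $C$, columns $k,\dots,\ell$ of the current small patches, columns $1,\dots,d+1-t$ of $A$, and the syndrome qubits of checks within these columns. Later sheets occupy columns beyond $t$ in $C$. Earlier sheets occupy columns below $k$ in those small patches and beyond $d+1-t$ in $A$. A location in this half-round involves at most one data qubit and the syndrome qubit of a check containing it. It therefore meets at most one sheet.

The argument for $X_C\to X_CX_T$ is dual, with the move in round $d+t$. The other two families never move.

(b) Multiply the flows for $k$ and $k+1$. After each half-round of their own type, the product is a product of checks just measured. While neither sheet has moved, or both have, these are the checks between two adjacent columns or rows, if any. When only one has moved, they are all the checks between the two sheets.

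None of these checks is skipped or destroyed before the flow absorbs it. The pair checks persist because both moves occur within one merge. The edge checks between the two sheets occur together with their partners. In particular, two $X$ sheets of a bundle lie in one interval. During shrinking, a sheet leaves a column or row before its removal. Cutting the product at every round therefore splits it into local detectors. ∎

### D. Fault distance

**Proposition.** Suppose there are $a$ local faults and at most $\alpha n/2$ link faults. Then, for each relation, at most $a$ sheets are decoded incorrectly.

*Proof.* For the first two relations this follows from Lemma 3(a). We treat the third, and the fourth is dual.

Assign to level $j$ the transport, storage and fusion of level-$(j-1)$ blocks, together with $E_j$. A fault there has odd $X$ weight in at most two patch columns. Consider one such column. It fixes $k$, and its tile covers at most $16^j$ windows, so it affects at most $16^j$ sheets.

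On each of these sheets it acts, simultaneously for all tracks, like an error in the encoder chain. Before $E_j$, this is an error of weight one in $e_{j-1}$. Within $E_j$, it is an error of weight at most $\Lambda$ in $e_j$. Either way it adds load at most $\Lambda/n_j$. Summed over all sheets, the load of the fault is at most

$$2\cdot16^j\cdot\frac{\Lambda}{n_j}=\frac{2\Lambda}{n_0}=\frac\alpha2. \tag{6}$$

A local fault after $E_M$ may affect all $d$ sheets, but in each it changes at most two positions of $e_M$. Its summed load is at most $2d/n\le\alpha/2$, by Eq. (3).

Let $a_1$ faults be outer and $a_2$ inner. By Lemma 3(a), at most $a_1$ sheets are affected by outer faults. By the bounds above, at most $a_2$ sheets receive load greater than $\alpha/2$ from inner faults. A link fault changes at most one position of $e_M$, so the link faults add at most $\alpha/2$ to the load of any sheet. Every remaining sheet has load at most $\alpha$ and is decoded correctly by Lemma 2. ∎

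*Proof of part 1.* Equation (3) gives $\alpha n/2\ge md$. Suppose there are at most $md$ link faults. An undetectable logical error has zero syndromes and $f_t=1$ for all $t$ in some relation. All $d$ sheets are then decoded incorrectly, so $a\ge d$. If instead $a\le(d-1)/2$, decoding every sheet and taking the majority in Eq. (5) recovers $\sigma$. ∎

### E. Logical failure probability

Fault distance alone does not give a threshold, because the circuit has order $d^3$ locations. The small patches remove this factor.

*Proof of part 2.* Put $B=\alpha n/4\ge md$ and $q_0=\alpha/(4\mathrm e)$. The probability of more than $B$ link faults is at most

$$\binom nBq^B\le(\mathrm enq/B)^B\le(q/q_0)^{md}.$$

Assume from now on that the actual fault configuration $F$ has at most $B$ link faults.

The decoder considers configurations with at most $B$ link faults that reproduce the local detectors, the sheet syndromes and all $r_t+r_{t'}$. It chooses one, $\hat F$, with the fewest local faults, and outputs $r_1+f_1(\hat F)$ for each relation. If it fails, the location-wise product $R=F\hat F$ is an undetectable logical error with at most $2B=\alpha n/2$ link faults.

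*Removing small clusters.* Join two local locations if faults at them can flip a common local detector. This graph has bounded degree $g$. Link faults flip no local detector, since bare qubits have no checks. Hence each connected component $K$ of the local support of $R$ flips no local detector.

Let $u=|K|$. Call $K$ *harmless* if $2u<\ell$ and $K$ contains no location at which a shrinking or fully shrunk patch has a side of length at most $2u+1$.

Consider a harmless $K$ and the sheets $k=1,\dots,2u+1$ of any bundle. At the inner locations of $K$, these sheets still occupy their own columns or rows, so each such location affects at most two of them. Each outer location affects at most one. Some sheet of the bundle is therefore unaffected. By Lemma 3(b), $K$ flips no track of any sheet in the bundle. This holds for every bundle.

Delete the harmless components from $R$ to obtain $R'$. This is still an undetectable logical error. By the Proposition, its local support $W$ has size $s\ge d$.

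The configuration $\hat FR'$ has the same detectors as $\hat F$ and the same link faults as $F$. Its local part equals $F$ on $W$ and $\hat F$ elsewhere. Minimality of $\hat F$ gives $|F\cap W|\ge|\hat F\cap W|$. Every location of $W$ lies in $F$ or $\hat F$, so $|F\cap W|\ge\lceil s/2\rceil$.

*Counting the remaining clusters.* At most $(\mathrm eg)^u$ connected sets of size $u$ contain a given location. A component that is not harmless is of one of two kinds.

- It has $2u\ge\ell$. The total number of locations is $O(d^3)\le O(8^\ell)\le O(64^u)$.
- It contains one of the $O(nu^3)$ locations at which a patch has shrunk to a side of at most $2u+1$.

With $y=1/(128\,\mathrm eg)$, the sum over all possible such components satisfies

$$\sum_Ky^{|K|}\le\sum_{u\ge1}O(64^u+nu^3)\,128^{-u}=O(d).$$

Since $W$ is a disjoint union of these components,

$$\sum_Wy^{|W|}\le\prod_K\left(1+y^{|K|}\right)\le\mathrm e^{O(d)}.$$

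For $s\ge d$, there are thus at most $\Gamma^s$ candidates $W$ of size $s$, where $\Gamma\ge1$ depends only on $m$. A given candidate contains $\lceil s/2\rceil$ faults with probability at most $2^sp^{\lceil s/2\rceil}$. Taking $p_0=1/(16\Gamma^2)$, the union bound gives

$$\sum_{s\ge d}(2\Gamma)^sp^{\lceil s/2\rceil}\le4(4\Gamma^2p)^{(d+1)/2}\le(p/p_0)^{(d+1)/2}.\qquad∎$$

Equation (2) makes insensitivity to link noise quantitative. Whenever $q\le q_0(p/p_0)^{1/m}$, the link term is at most $(p/p_0)^d$, which is exponentially smaller than the local term.

The small value of $q_0$ does not restrict the physical link. Suppose link gates suffer independent two-qubit depolarizing noise of fixed strength $p_{\rm link}<5/8$. One link gate then makes a Werner pair of fidelity $1-4p_{\rm link}/5>1/2$. Recurrence purification [23] turns a bounded number of these into a pair whose error probability, including the chance that no pair survives, is below any prescribed constant $q'$.

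Teleport each link CNOT with such a pair. Count all local operations of this bounded-size adaptive gadget as one inner location with fault rate $O(p)$. Equation (2) then holds with $q'$ in place of $q$, and only $p_0$ and the resource constants change.

### F. Physical resource requirement

*Proof of part 3.* Divide the region between the large patch and the boundary into $\ell\times\ell$ cells, arranged in lanes parallel to the boundary. Each cell holds a bounded number of small patches. A patch moves one site per round by swapping onto empty qubits. It thus reaches a neighboring cell in one *step* of $O(\ell)$ rounds. Any permutation of the patches in a rectangle of cells takes a number of steps proportional to the sum of its side lengths [24].

Lane 0 hosts steps 1 and 2 of the protocol. A level-$j$ tile occupies the $16^j$ cells of lane $j$ alongside its inputs. It contains $O(16^j)$ patches and needs boundedly many gate layers and permutations. Including the wait for its inputs, it lasts $O(16^j)$ windows. A new tile starts in the same cells every $16^j$ windows, so boundedly many coexist, uniformly in $j$.

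Each lane therefore uses $O(16^L\ell^2)=O(d\ell)$ qubits. The $L+1$ lanes use $O(d\ell\log d)$ qubits in total, and they finish within $\sum_{j\le L}O(16^j\ell)=O(d)$ rounds.

Step 4 uses $\ell$ further lanes of $O(d/\ell)$ cells, or $O(d\ell^2)$ qubits. Loading them takes $O(d/\ell+\ell)$ steps. Run $E_j$ in a rectangle of $\ell\times\lceil16^j/\ell\rceil$ cells. These encoders take

$$\sum_{j=L+1}^{M}O(16^j+\ell^2)=O(d)$$

rounds. Finally, the $\ell$ lanes turn toward the boundary along nested paths, each ending at its own coupling. Each lane delivers and shrinks $O(d/\ell)$ patches at $O(\ell)$ rounds per patch.

The number of link gates is $n=O(d)$, and the three large patches contribute $6d^2+O(d)$ qubits. ∎

The link count cannot be improved by more than a constant factor. Under depolarizing noise, a link gate replaces its two qubits by the maximally mixed state with probability $16p_{\rm link}/15$. If this happens at all $n$ link gates of a protocol without prior entanglement, the input $|+\rangle_L|0\rangle_L$ yields a separable output. Its overlap with the required Bell state is at most $1/2$, so

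$$P_{\rm fail}\ge\tfrac12\,(16p_{\rm link}/15)^n.$$

At fixed $p_{\rm link}>0$, a failure probability $\mathrm e^{-\Omega(d)}$ thus requires $n=\Omega(d)$, even with unlimited perfect local operations.

## IV. Conclusion and Outlook

The tradeoff between qubit overhead and link use disappears asymptotically, up to logarithmic factors. Relative to 8-DAM, the construction reduces the qubit count from $12d^2$ to $6d^2$ at leading order, the link gates from $\Theta(d^2)$ to $\Theta(d)$, and the couplings from $2d+1$ to $O(\log d)$. Its error bound covers the whole logical gate and includes idle noise.

Three limitations remain. First, the constants in Lemma 1 are enormous, and we claim no improvement over the circuits of Ref. [3] at $d=3$ or $5$. The distance argument uses only Lemma 2 and the bounded spread of errors, so more economical encoders are the natural next target. Second, the interface and the merged edges use bounded-range gates rather than strictly nearest-neighbor gates. Third, the efficient decoder attains the full fault distance, but we proved Eq. (2) only for a minimum-weight decoder that is not known to be efficient. It is also open whether $O(d)$ extra qubits suffice together with $O(d)$ link gates and $O(d)$ rounds.
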